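\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,enumerate}
\newcommand{\real}{{\rm Re}\,}
\newcommand{\imag}{{\rm Im}\,}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\ff}{\mathbf f}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\wind}{wind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We attach a finite dimensional invariant manifold of generalized stationary discs to every smooth hypersurface of finite type in $\C^2$, and more generally to every smooth generic submanifold of finite type in $\C^N$ whose Levi determinant is not flat. The lifts of these discs are locally determined by a finite jet at a boundary point, and their centers cover an open set. For hypersurfaces we obtain a sharp bound on the order of the pole of the lift.
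\end{abstract}

\title[Stationary discs for submanifolds of finite type]{Stationary discs for smooth submanifolds of finite type with nonflat Levi determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A holomorphic disc attached to a real submanifold $M\subset\C^N$ is stationary, in the sense of L. Lempert \cite{le}, if some nowhere vanishing conormal field along its boundary extends meromorphically with at most a simple pole at $0$. Where the Levi form is nondegenerate, the conormal bundle is totally real \cite{we,tu2}. The perturbation theory of Riemann-Hilbert problems \cite{fo,gl} then produces finite dimensional families of such discs, which are useful invariants in mapping problems \cite{tu2,bb}.

To reach Levi degenerate points, F. Bertrand and G. Della Sala \cite{bd1} introduced $k$-stationary discs, for which a pole of order $k$ is allowed. They considered a model $\real w=P(z,\bar z)$ in $\C^2$, where $P$ is homogeneous of degree $d$, has no harmonic terms, has degree $k_0$ in $\bar z$, and satisfies $P_{z\bar z}>0$ for $z\ne0$. Their main theorem gives an invariant manifold of $k_0$-stationary discs, of dimension $4k_0-d+3$, for a special class of perturbations of this model. It was extended to admissible hypersurfaces in $\C^N$ by Bertrand, Della Sala and B. Lamel \cite{bdl}. In higher codimension it was recently extended to decoupled models in $\C^4$ \cite{am1} and to admissible rigid models \cite{am2}.

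Two restrictions are common to \cite{bd1,bdl,am2}. The boundary of the initial disc may meet the Levi degenerate set at one point only, and the perturbation may not lower the order of the Levi determinant along the disc at that point. The first excludes the convex tube $\real w=(\real z)^4$, and the second excludes $\real w=|z|^6+|z|^2(\imag w)^2$. We remove both, and we also allow the model to be Levi degenerate everywhere.

Let $\mathcal S^k(M)$ be the set of smooth lifts $\ff=(f,\tilde f)$ of $k$-stationary discs with $f(1)=0$. Let $\nu(\ff)$ be the number of zeros of the Levi determinant along the boundary of $\ff$, counted with multiplicity. Finite type is meant in the sense of commutators. Our main result is the following.

\begin{theorem}\label{theo1}
Let $M\subset\C^N$ be a smooth generic submanifold of codimension $m$ and of finite type at $0$, whose Levi determinant does not vanish to infinite order at $0$. There is an integer $k_0$ such that, for every $k\ge k_0$, the set $\mathcal S^k(M)$ has a biholomorphically invariant open subset $\mathcal M^k(M)$ with the following properties.
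\begin{enumerate}[i)]
\item It is a smooth manifold, whose dimension at $\ff$ is $2kN+m-\nu(\ff)$.
\item For every neighborhood $U$ of $0$, the centers $f(0)$ of the elements of $\mathcal M^k(M)$ with $f(\overline\Delta)\subset U$ cover a nonempty open subset of $\C^N$.
\item The map sending $\ff\in\mathcal M^k(M)$ to its $2k$-jet at $1$ is an immersion.
\end{enumerate}
\end{theorem}

The hypotheses hold for every smooth hypersurface of finite type in $\C^2$, pseudoconvex or not. They also hold for every smooth pseudoconvex hypersurface of finite D'Angelo type in $\C^N$, whose Levi determinant is not flat by a theorem of A. Nicoara \cite{ni} (see also \cite{hhl}).

For hypersurfaces the integer $k_0$ is explicit. Denote by $\mu$ the least number of complex tangential vector fields that must be applied to the Levi determinant to get a nonzero value at $0$. It is finite under the hypotheses of Theorem \ref{theo1}.

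\begin{theorem}\label{theo2}
Let $M\subset\C^N$ be a smooth hypersurface through $0$.
\begin{enumerate}[i)]
\item Suppose that $M$ is given by $\real w=P(z,\bar z)$ plus arbitrary terms of higher weight, where $P$ is weighted homogeneous, has no pluriharmonic terms, and $\det (P_{z_i\bar z_j})\not\equiv0$. Then the conclusions of Theorem \ref{theo1} hold with $k_0$ equal to the degree of $P$ in $\bar z$.
\item If $M$ satisfies the hypotheses of Theorem \ref{theo1}, one can take $k_0=\mu+1$. This bound is sharp for every $N\ge2$ and every $\mu\ge0$.
\end{enumerate}
\end{theorem}

Part i) covers all smooth hypersurfaces of finite type in $\C^2$, with the same $k_0$ as in \cite{bd1}. The dimension found there corresponds to $\nu=d-2$. Neither hypothesis of Theorem \ref{theo1} can be dropped, and $\mathcal S^k(M)$ itself need not be a manifold. We work in the $C^\infty$ category, whereas \cite{bd1,bdl,am2} also allow finite smoothness within their classes.

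The difficulty is that the zeros of the Levi determinant along a disc can move, split or disappear under perturbation, and the linearized problem loses derivatives at these zeros. They cannot be factored out once and for all, as in \cite{bd1,bd2}. We follow them with the Malgrange preparation theorem and use increments divisible by the Jacobian, an idea taken from Tougeron's implicit function theorem \cite{to}. An ordinary differential equation, in the spirit of Moser's path method \cite{mo}, then reduces the problem to a totally real one.

Section 2 contains the definitions and the linear theory. The discs are constructed in Section 3. In Section 4 we describe the local structure of $\mathcal S^k(M)$ and deduce the two theorems. The examples showing sharpness are in Section 5.

\section{Preliminaries}

\subsection{Spaces of functions}
Let $\Delta$ be the unit disc. For $u=\sum u_j\zeta^j$ on $b\Delta$ we set $\PP u=\sum_{j<0}u_j\zeta^j$, and we call $u$ \emph{holomorphic} if $\PP u=0$. Spaces of smooth functions carry the $C^\infty$ topology. A \emph{smooth family} depends on finitely many real parameters and is jointly smooth in these and in $\zeta$. A set of smooth functions is a \emph{manifold} near one of its points if some neighborhood of that point in the set is parametrized homeomorphically by a smooth family with injective differential.

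For a smooth function $u$ on $b\Delta$, let $\nu(u)\le\infty$ be the sum of the orders of its zeros. By Rolle's theorem, $\nu$ is upper semicontinuous.

For a smooth complex $2N\times2N$ matrix $A$ on $b\Delta$ we consider
$$T_A:C^\infty(b\Delta,\R^{2N})\to\PP C^\infty(b\Delta,\C^{2N}),\qquad T_A\xi=\PP(A\xi).$$
A \emph{functional} is a real linear map of $\xi$ with values in a finite dimensional space, continuous for the $C^0$ norm. An example is ${\rm ev}(\xi)=\xi(1)$.

\subsection{Submanifolds of finite type}\label{secft}
Let $N=n+m$. In coordinates $(z,w)\in\C^n\times\C^m$, with $s=\imag w$, we write
$$M=\{r=0\},\qquad r=-\real w+\phi(z,s),\qquad \phi(0)=0,\quad d\phi(0)=0.$$
We work where $r_w=-\frac12(I+i\phi_s)$ is invertible. Let $\Theta_1,\dots,\Theta_n$ be the columns of $\Theta=r_w^{-1}r_z$. The fields $L_j=\partial_{z_j}-\Theta_j\cdot\partial_w$ span $T^{1,0}M$. For a row vector $c\in\R^m$, the Levi matrix of $cr$ in this frame is $(c\,r_w\bar L_j\Theta_i)$. Its determinant $\lambda(z,s,c)$ is the \emph{Levi determinant}. It is real and polynomial in $c$. The hypothesis of Theorem \ref{theo1} means that one of its coefficients has a nonzero Taylor series at $0$. For a hypersurface, $\mu$ refers to $\lambda(z,s,1)$.

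We shall give $z_j$ a positive integer weight $e_j$, and $w_l,s_l$ a positive integer weight $d_l$, in such a way that
\begin{equation}\label{eqform}
\phi_l=P_l(z,\bar z,s_1,\dots,s_{l-1})+\text{terms of weight}>d_l,
\end{equation}
with $P_l$ a homogeneous polynomial of weight $d_l$. The \emph{model} is $M_0=\{\real w=P\}$. If $M$ has finite type at $0$, the theorem of Bloom and Graham (\cite{bg}, \cite[Chapter IV]{ber}) provides coordinates in which \eqref{eqform} holds with all $e_j=1$ and with $M_0$ of finite type at $0$. For a hypersurface, $d=d_1$ is then the type, and $P\neq0$ can be taken without pluriharmonic terms.

\subsection{$k$-stationary discs}
We use $x=(z,s,c)\in\R^{2N}$, $c\ne0$, as coordinates on the conormal bundle, and set
$$\Phi(\zeta,x)=\bigl(z,\ \phi+is,\ \zeta^kc\,r_z,\ \zeta^kc\,r_w\bigr)\in T^*\C^N=\C^{2N}.$$
The variable $\zeta$ will often be omitted, and $\Phi'$ denotes the derivative in $x$. Put $w=\phi+is$ and $\omega=c\,r_w$. The Jacobian of $x\mapsto(z,w,\bar z,\omega)$ is a nonzero constant times $|\det r_w|^2$. Modulo $dz,dw,d\omega$, we have $d(\omega\Theta_i)=\sum_j\omega(\bar L_j\Theta_i)\,d\bar z_j$. Therefore
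\begin{equation}\label{eqjac}
\det\Phi'=C\zeta^{kN}|\det r_w|^2\lambda,\qquad C\in\C\setminus\{0\}.
\end{equation}

\begin{definition}
A \emph{$k$-stationary lift} is a holomorphic map of the form $\ff=(f,\tilde f)=\Phi(x)$, where $x$ is a smooth function on $b\Delta$. The set of lifts with $f(1)=0$ is $\mathcal S^k(M)$. We identify $\ff$ with $x$, and put $A=\Phi'(x)$ and $\nu(\ff)=\nu(\lambda(x))=\nu(\det A)$.

The lift is \emph{regular} if $\nu(\ff)<\infty$ and $(T_A,{\rm ev})$ is onto. We define $\mathcal M^k(M)$ as the set of regular $\ff\in\mathcal S^k(M)$ such that $\nu$ is constant on a neighborhood of $\ff$ in $\mathcal S^k(M)$.
\end{definition}

The notion of lift is that of \cite{bd1,bdl,am2}, restricted to smooth discs.

\begin{prop}\label{propinv}
The sets $\mathcal S^k$ and $\mathcal M^k$, the number $\nu$ and regularity are preserved by
\begin{enumerate}[i)]
\item the map $\ff\mapsto(H\circ f,\tilde f\,dH(f)^{-1})$, where $H$ is a biholomorphism defined near $f(\overline\Delta)$ with $H(0)=0$, and $M$ is replaced by its image;
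\item the map $\ff\mapsto(f\circ\varphi,(d\varphi/d\zeta)^{-k}\tilde f\circ\varphi)$, where $\varphi\in{\rm Aut}(\Delta)$ and $\varphi(1)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
The cotangent lift of $H$ is biholomorphic, commutes with multiplication by $\zeta^k$ in the fibers, and maps one conormal bundle onto the other. In ii), the identity $\zeta\,d\varphi/d\zeta=\varphi\,|d\varphi/d\zeta|$ on $b\Delta$ shows that we get a lift with coefficient $|d\varphi/d\zeta|^{-k}c\circ\varphi$. So both operations are local homeomorphisms between sets of lifts. They multiply $A$, or $A\circ\varphi$, on the left by a holomorphic matrix with holomorphic inverse, and on the right by an invertible real matrix. This affects neither $\nu$ nor regularity.
\end{proof}

\subsection{Division and Fredholm operators on $b\Delta$}\label{secfred}
We recall some classical facts (see \cite{ve}). Let $B$ be a smooth invertible matrix on $b\Delta$. Up to a smoothing operator, $T_B\xi$ is the Toeplitz operator $\PP B\PP$ applied to $\PP\xi$. Thus $T_B$ is Fredholm between the Sobolev spaces $W^{1,2}$, with
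\begin{equation}\label{eqind}
{\rm ind}_\R\,T_B=2N+2\wind\det B,
\end{equation}
and $\xi$ is smooth whenever $T_B\xi$ is. In particular, injectivity and surjectivity mean the same in $W^{1,2}$ and in $C^\infty$, and both are stable under small perturbations. This remains true when we add a functional, or finitely many real unknowns with smooth coefficients.

\begin{lemma}\label{lemP}
\begin{enumerate}[i)]
\item If $p$ is a monic polynomial of degree $\nu$ with all its zeros on $b\Delta$, then $\|\PP u\|_{C^1}\le C_\nu\|\PP(pu)\|_{C^{\nu+1}}$ for all smooth $u$.
\item If $E$ is a smooth holomorphic square matrix with $\nu(\det E)<\infty$, then $u\mapsto\PP(Eu)$ maps $\PP C^\infty$ onto itself. It is bijective if $\det E$ is a polynomial as in i).
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\alpha|=1$ and $v=\PP((\zeta-\alpha)u)$, then $\PP u=(v-v(\alpha))/(\zeta-\alpha)$. Iterating gives i). Given a smooth $v$, Hermite interpolation gives a polynomial $p$ and a smooth $u$ with $v=p+(\det E)u$. Then $\PP\bigl(E\,\PP((\adj E)u)\bigr)=\PP v$. The last assertion follows from i) after multiplication by $\adj E$.
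\end{proof}

\begin{lemma}\label{lemdiv}
Let $J_y$ be a smooth family of functions on $b\Delta$ with $\nu(J_0)=\nu<\infty$. For $y$ near $0$, every smooth family $u_y$ can be written $u_y=p_y+J_yv_y$, where $p_y,v_y$ are smooth families and $p_y$ is a polynomial in $\zeta$ of degree less than $\nu$. Moreover, $J_y$ is the product of a nowhere vanishing smooth family and a smooth family of monic polynomials of degree $\nu$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the ring of germs of smooth functions of $(y,\zeta)$ along $\{0\}\times b\Delta$, and $\mathcal E$ the local ring of germs at $0$ of smooth functions of $y$. We use the Malgrange division theorem \cite[Theorem 7.5.6]{ho}. It says that, near a zero of order $j$ of $J_0$, every smooth function is congruent modulo $J$ to a polynomial of degree less than $j$ in the angle, with coefficients in $\mathcal E$. By a partition of unity, $\mathcal R/J\mathcal R$ is a finitely generated $\mathcal E$-module.

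Its reduction modulo the maximal ideal of $\mathcal E$ is $C^\infty(b\Delta)/(J_0)$, which is spanned by $1,\dots,\zeta^{\nu-1}$. Nakayama's lemma gives the first assertion. Applied to $\zeta^\nu$, it gives $\zeta^\nu-p_y=J_yv_y$. The left side has at most $\nu$ zeros, so $v_0$ has none.
\end{proof}

\begin{lemma}\label{lemfact}
Let $A$ be a smooth square matrix with $\nu(\det A)=\nu<\infty$.
\begin{enumerate}[i)]
\item We have $A=EB$, where $B$ is smooth and invertible, $E$ is polynomial, and $\det E$ is monic of degree $\nu$ with all its zeros on $b\Delta$.
\item If $A_j\to A$, then along a subsequence $A_j=E_jB_j$, where $B_j\to B$ and the $E_j$ are polynomials of bounded degree converging to $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\det A(\alpha)=0$, choose a projection $\Pi$ of rank one with $\Pi A(\alpha)=0$. Then $A=(I-\Pi+(\zeta-\alpha)\Pi)\tilde A$ with $\tilde A$ smooth, and i) follows by induction on $\nu$.

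For ii), pass to a subsequence with $\|A_j-A\|_{C^j}\le2^{-j^2}$. Take a smooth $\chi$ supported in $(3/4,5/4)$ with $\chi(1)=1$. Then $A(t)=A+\sum_j\chi(2^jt)(A_j-A)$ is a smooth family with $A(2^{-j})=A_j$. Lemma \ref{lemdiv}, applied to the entries of $(A(t)B^{-1}-E)/t$, gives $A(t)B^{-1}-E=t(p_t+\det A(t)\,v_t)$. Hence
$$A(t)\bigl(B^{-1}-t\,(\adj A(t))\,v_t\bigr)=E+tp_t,$$
and it remains to put $t=2^{-j}$.
\end{proof}

Note that $T_{EB}\xi=\PP(E\,T_B\xi)$ whenever $E$ is holomorphic.

\section{Construction of $k$-stationary discs}

The aim of this section is the following existence result.

\begin{theorem}\label{theodiscs}
Under the hypotheses of Theorem \ref{theo1} or \ref{theo2}, there is an integer $k_0$ with the following property. For every $k\ge k_0$ and every neighborhood $U$ of $0$, there is a smooth family of regular lifts in $\mathcal S^k(M)$, with discs contained in $U$, whose center map $f(0)$ is a submersion to $\C^N$. For hypersurfaces, $k_0$ can be chosen as in Theorem \ref{theo2}.
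\end{theorem}

\subsection{An implicit function theorem}
Let $O\subset\R^{2N}$ be open, and let $\Phi_t,\Psi_t,G_t:b\Delta\times O\to\C^{2N}$ be smooth in $(t,\zeta,x)$ for $t$ near $0$. Let $F_t(\zeta,X)\in\C^{2N}$ be a complex polynomial in $(t,\zeta,X)$, where $X\in\C^{2N}$. Primes denote derivatives in $x$ or $X$. Assume that, for an integer $a\ge0$ and a polynomial $\delta_t(\zeta,X)$,
\begin{equation}\label{eqhyp}
\Phi_t=F_t\circ\Psi_t+t^{a+1}G_t,\qquad\det F_t'=t^a\delta_t.
\end{equation}

\begin{prop}\label{propift}
Let $x_0:b\Delta\to O$ be smooth. Suppose that $\Psi_0(x_0)$ is holomorphic, that $B_0=\Psi_0'(x_0)$ is invertible, and that $\nu(\delta_0(\Psi_0(x_0)))<\infty$. Let $\ell$ be a functional with values in $\R^D$ such that $(T_{B_0},\ell)$ is bijective. Then there is a smooth family $x_{t,\kappa}$, defined for $(t,\kappa)$ near $0\in\R\times\R^D$, with $x_{0,0}=x_0$ and such that
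\begin{enumerate}[i)]
\item $\Phi_t(x_{t,\kappa})$ is holomorphic and $\ell(x_{t,\kappa}-x_0)=\kappa$;
\item $\Psi_0(x_{0,\kappa})$ is holomorphic;
\item $\Phi_t'(x_{t,\kappa})=E_{t,\kappa}B_{t,\kappa}$ for two smooth families of matrices, where $B_{0,0}=B_0$, $E_{t,\kappa}$ is holomorphic, and $\nu(\det E_{t,\kappa})<\infty$ for $t\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: choice of the unknowns.}
By \eqref{eqhyp} we have $\det\Phi_t'=t^aJ_t$, where $J_t$ is smooth and $J_0=\delta_0(\Psi_0)\det\Psi_0'$. Let $q_0$ be the monic polynomial having the same zeros as $J_0(x_0)$, with multiplicity, and let $\nu$ be its degree. Choose a finite dimensional space $V$ with
\begin{equation}\label{eqV}
C^\infty(b\Delta,\R^{2N})=V\oplus|q_0|^2C^\infty(b\Delta,\R^{2N}),
\end{equation}
and put $x^y=x_0+y$ for $y\in V$. By Lemma \ref{lemdiv}, $J_t(x^y)$ is a nowhere vanishing smooth multiple of a monic polynomial $q=q_{t,y}$ of degree $\nu$, with $q_{0,0}=q_0$. Set $\varrho=|q|^2$ on $b\Delta$. Then $\varrho$ is real and $\zeta^\nu\varrho$ is a polynomial. We look for solutions of the form
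$$x=x^y+\varrho\eta.$$
In Steps 2 and 3, $\eta\in\R^{2N}$ is an independent variable. Smoothness and divisibility refer to functions of $(t,y,\zeta,\eta)$, with $t,y,\eta$ small.

\emph{Step 2: division of the error.}
Write $X^y=\Psi_t(x^y)$. By Lemma \ref{lemdiv} we can choose successively a matrix $p_1$ and a vector $p_0$, polynomial in $\zeta$ and smooth in $(t,y)$, such that
\begin{equation}\label{eqp}
G_t'(x^y)\Psi_t'(x^y)^{-1}\equiv p_1\pmod q,\qquad G_t(x^y)-p_1X^y\equiv p_0\pmod{q\varrho}.
\end{equation}
Define $\hat F(X)=F_t(X)+t^{a+1}(p_0+p_1X)$, which is polynomial in $(\zeta,X)$. Since $\varrho^2$ is divisible by $q\varrho$, Taylor's formula for $G_t-p_0-p_1\Psi_t$ at $x^y$ gives
\begin{equation}\label{eqR}
\Phi_t(x^y+\varrho\eta)=\hat F\bigl(\Psi_t(x^y+\varrho\eta)\bigr)+t^{a+1}q\varrho R,
\end{equation}
with $R$ smooth.

We have $\det\hat F'=t^a\hat\delta$, with $\hat\delta$ polynomial in $(\zeta,X)$ and smooth in $(t,y)$. By \eqref{eqp},
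$$\hat F'(X^y)\Psi_t'(x^y)\equiv\Phi_t'(x^y)\pmod{t^{a+1}q}.$$
Taking determinants, we get $\hat\delta(X^y)\det\Psi_t'(x^y)\equiv J_t(x^y)$ modulo $tq$. So $\hat\delta(X^y)$ is a nowhere vanishing multiple of $q$. As $q$ divides $\varrho$, it follows that
\begin{equation}\label{eqeps}
\det\hat F'(X^y+\varrho Y)=t^aq\,\varepsilon(t,y,\zeta,Y),
\end{equation}
where $\varepsilon$ is smooth and does not vanish for small $Y\in\C^{2N}$.

\emph{Step 3: removal of the error.}
We have $\Psi_t(x^y+\varrho\eta)=X^y+\varrho Y_0$, where $Y_0=\int_0^1\Psi_t'(x^y+\sigma\varrho\eta)\eta\,d\sigma$. With $(t,y,\zeta,\eta)$ as parameters, consider
$$\frac{dY}{d\sigma}=\frac{t}{\varepsilon(t,y,\zeta,Y)}\bigl(\adj\hat F'(X^y+\varrho Y)\bigr)R,\qquad Y(0)=Y_0.$$
For small $t,y,\eta$ the solution exists on $[0,1]$. Its value $Y_1$ at $\sigma=1$ is smooth in the parameters and equals $Y_0$ when $t=0$. By \eqref{eqeps},
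$$\frac d{d\sigma}\hat F(X^y+\varrho Y)=t^{a+1}q\varrho R.$$
Integrating and using \eqref{eqR}, we obtain the exact identity
\begin{equation}\label{eqexact}
\Phi_t(x^y+\varrho\eta)=\hat F(X),\qquad X=X^y+\varrho Y_1.
\end{equation}

\emph{Step 4: a totally real problem.}
By Lemma \ref{lemdiv}, $X^y=p_2+\zeta^\nu\varrho\,v$, where $p_2$ and $v$ are smooth in $(t,y,\zeta)$ and $p_2$ is polynomial in $\zeta$. Thus
\begin{equation}\label{eqXi}
X=p_2+\zeta^\nu\varrho\,\Xi,\qquad\Xi(t,y,\zeta,\eta)=v+\zeta^{-\nu}Y_1.
\end{equation}
We now let $\eta\in W^{1,2}(b\Delta,\R^{2N})$ and solve
\begin{equation}\label{eqsys}
\PP\,\Xi(t,y,\cdot,\eta)=0,\qquad\ell(y+\varrho\eta)=\kappa.
\end{equation}
The left sides are smooth maps of Banach spaces.

For $t=0$ we have $X=\Psi_0(x^y+\varrho\eta)$. In particular $X$ is holomorphic at $(t,y,\eta)=0$. All zeros of the polynomial $\zeta^\nu|q_0|^2$ lie on $b\Delta$, so $\Xi$ is holomorphic there too, by Lemma \ref{lemP}. Differentiate \eqref{eqXi} at this point in a smooth direction $(\dot y,\dot\eta)$. The terms containing derivatives of $p_2$ and of $\zeta^\nu\varrho$ are holomorphic, whence
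$$T_{B_0}(\dot y+|q_0|^2\dot\eta)=\PP\bigl(\zeta^\nu|q_0|^2\,\PP\dot\Xi\bigr).$$
By \eqref{eqV}, Lemma \ref{lemP} and the hypothesis on $\ell$, the linearization of \eqref{eqsys} in $(y,\eta)$ is bijective on smooth functions. The derivative of the first equation in $\eta$ is $T_{\zeta^{-\nu}B_0}$. By Subsection \ref{secfred}, the linearization is therefore also bijective in $W^{1,2}$. The implicit function theorem gives a solution $(y_{t,\kappa},\eta_{t,\kappa})\in V\times W^{1,2}$ depending smoothly on $(t,\kappa)$.

\emph{Step 5: smoothness and conclusion.}
We use the familiar device of adding a rotation parameter. Near $0$, the solutions $(\vartheta,t,y,\eta)$ of $\PP\,\Xi(t,y,e^{i\vartheta}\zeta,\eta(\zeta))=0$ form a finite dimensional submanifold $\Sigma$ of $\R^2\times V\times W^{1,2}$. The functions $\vartheta,t,y$ and finitely many Fourier coefficients of $\eta$ embed a neighborhood of $0$ in $\Sigma$ into a Euclidean space. The map
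$$(\vartheta,t,\kappa)\mapsto\bigl(\vartheta,t,y_{t,\kappa},\eta_{t,\kappa}(e^{i\vartheta}\,\cdot)\bigr)$$
takes values in that neighborhood, and its composition with the embedding is smooth. So it is smooth. Evaluating at any point of $b\Delta$, we see that $\eta_{t,\kappa}$ is a smooth family.

Let $x_{t,\kappa}=x^y+\varrho\eta$, with $y=y_{t,\kappa}$ and $\eta=\eta_{t,\kappa}$. The corresponding $X$ is holomorphic by \eqref{eqXi}. This gives ii), and it gives i) by \eqref{eqexact}. Differentiating \eqref{eqexact} in the independent variable $\eta$ and cancelling $\varrho$, we find
$$\Phi_t'(x_{t,\kappa})=\hat F'(X)\,\partial_\eta Y_1.$$
Take $E_{t,\kappa}=\hat F'(X)$ and $B_{t,\kappa}=\partial_\eta Y_1$. The determinant of their product is $t^aJ_t(x_{t,\kappa})$, and $\nu(J_t(x_{t,\kappa}))\le\nu$ by semicontinuity. This proves iii).
\end{proof}

\subsection{Discs attached to the model}\label{secmodel}
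In this subsection $r=-\real w+P$ defines the model $M_0$ of \eqref{eqform}. We repeatedly use the following fact: for every smooth $u$ there is a unique real $v$, with prescribed value at $1$, such that $u+v$ is holomorphic. Indeed $v=-2\real\PP u$ up to a constant.

Fix an integer $\beta\ge1$, and let $\mathcal H_\beta$ be the space of polynomials $h:\C\to\C^n$ of degree at most $\beta$ with $h(1)=0$. Solving successively for $g_1,\dots,g_m$, we obtain a unique disc $f_h=(h,g)$ attached to $M_0$ with $g(1)=0$. It is polynomial.

The matrix $r_w$ is lower triangular with diagonal entries $-1/2$. In the same way we find a real unipotent lower triangular matrix $\Gamma$ on $b\Delta$, with $\Gamma(1)=I$, such that $\Omega=\Gamma r_w(f_h)$ is holomorphic. Then $\Omega$ is invertible on $\overline\Delta$. The entries of $\Gamma$ are trigonometric polynomials, and both $g$ and $\Gamma$ depend polynomially on the real and imaginary parts of the coefficients of $h$. For $c_0\in\R^m\setminus\{0\}$ we put
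$$x_{h,c_0}=(h,\imag g,c_0\Gamma).$$

\begin{lemma}\label{lemmodel}
Let $\lambda_*$ be a nonzero polynomial on $\R^{2N}$. Assume either that $m=1$, $\beta=1$ and $P\ne0$ has no pluriharmonic terms, or that $M_0$ has finite type at $0$ and $\beta$ is large enough. Then there are $h\in\mathcal H_\beta$, $c_0\neq0$ and $\zeta_0\in\Delta$ such that
\begin{enumerate}[a)]
\item $\lambda_*(x_{h,c_0})$ is not identically zero on $b\Delta$;
\item the map $\mathcal H_\beta\times\Delta\to\C^N$, $(h,\zeta)\mapsto f_h(\zeta)$, is a submersion at $(h,\zeta_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If one of the two conditions holds for some $h$, then it holds outside a proper real algebraic subset of $\mathcal H_\beta$. So we may treat them separately.

\emph{Hypersurfaces.}
Put $\tau=1-\zeta$ and $h=\tau v$, with $v\in\C^n$. Let $P_{ij}$ be the part of $P$ of ordinary bidegree $(i,j)$. Since $\real g=P(h,\bar h)$ vanishes to second order at $1$, we have $g=\tau\gamma(v)+O(\tau^2)$, where
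$$\gamma(v)=\frac1\pi\int_{b\Delta}\frac{P(h,\bar h)}{|1-\zeta|^2}\,|d\zeta|=2\sum_{i,j\ge1}\binom{i+j-2}{i-1}P_{ij}(v,\bar v).$$
This real polynomial is nonzero and has no linear terms. Hence $\gamma_1(v)=\gamma(v)-d_v\gamma(v)$ is a nonzero polynomial too. Fix $v$ with $\gamma(v)\gamma_1(v)\ne0$.

For $\tau\neq0$, the kernel of the differential of $(v,\tau)\mapsto\tau v$ consists of the vectors $(-\alpha v,\alpha\tau)$, $\alpha\in\C$. On such a vector the differential of $g$ equals
$$\tau\bigl(\alpha\gamma(v)-d_v\gamma(\alpha v)\bigr)+O(|\alpha||\tau|^2).$$
The real linear function of $\alpha$ in parentheses has determinant $\gamma(v)\gamma_1(v)$. So $(v,\zeta)\mapsto f_h(\zeta)$ is a local diffeomorphism of $\C^N$ whenever $\zeta\ne1$ is close to $1$. Taking $\zeta\in\Delta$ gives b). Taking $\zeta\in b\Delta$ shows that the boundaries of these discs cover an open subset of $M_0$. Since $c_0$ is arbitrary, a) follows.

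\emph{The general case.}
A generic submanifold of finite type is minimal. By Tumanov's theorem \cite{tu1} (see also \cite{brt} and \cite[Chapter VIII]{ber}), there is therefore a $C^{1,\alpha}$ disc $f=(h,g)$ attached to $M_0$, with $f(1)=0$, of defect zero. This means that no nonzero conormal field along its boundary extends holomorphically. With $K=\Gamma r_z(f)$, we get $\PP(c_0K)\ne0$ for all real $c_0\ne0$. This condition is open in $h$ for the $C^\alpha$ norm, so we may take $h$ polynomial.

The Fourier coefficients $(K\psi)_{-1}$, for polynomial $\psi:\C\to\C^n$, form a complex subspace $\mathcal V\subset\C^m$ annihilated by no real $c_0\ne0$. Thus
$$\imag\mathcal V=\R^m,\qquad\mathcal V+\overline{\mathcal V}=\C^m.$$
Let $(\dot h,\dot g)$ be a variation of $f_h$, and put $u=K\dot h$. The function $u+\Omega\dot g$ is purely imaginary on $b\Delta$ and vanishes at $1$. Hence
\begin{equation}\label{eqvar}
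u+\Omega\dot g=2i\,\imag\bigl(\PP u-(\PP u)(1)\bigr).
\end{equation}
For $\dot h=(1-\zeta^2)\psi$ this gives $\Omega(-1)\dot g(-1)=-4i\,\imag(K\psi)_{-1}$, while $\dot h(-1)=0$. So for large $\beta$ the map $h\mapsto f_h(-1)\in M_0$ is a submersion at $h$. Since $c_0\Gamma(-1)$ is an arbitrary nonzero vector, a) holds for some nearby $h$.

For b) we use the disc $f_h(\zeta^2)$, whose matrices are $K(\zeta^2)$ and $\Omega(\zeta^2)$. Take $\dot h=\zeta(1-\zeta)\psi$ and put $v=K(\zeta^2)\psi$. Then $u_0=v_{-1}-v_{-2}$ and $(\PP u)(1)=v_{-2}$. The mean value of \eqref{eqvar} gives
$$\Omega(0)\dot g(0)=\overline{v_{-2}}-v_{-1}.$$
For $\psi=\psi_1(\zeta^2)+\zeta\psi_2(\zeta^2)$, the vectors $v_{-2}=(K\psi_1)_{-1}$ and $v_{-1}=(K\psi_2)_{-1}$ are arbitrary elements of $\mathcal V$. So $\dot g(0)$ is arbitrary while $\dot h(0)=0$. This proves b) with $\zeta_0=0$, for large $\beta$.
\end{proof}

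\subsection{Proof of Theorem \ref{theodiscs}}
We use coordinates and weights as in \eqref{eqform}: the given ones for Theorem \ref{theo2} i), and those of Bloom and Graham otherwise. Let $\Lambda_t$ multiply $z_j$ by $t^{e_j}$ and $w_l$ by $t^{d_l}$. The submanifold $M_t=\Lambda_t^{-1}(M)$ is defined by the functions $t^{-d_l}r_l\circ\Lambda_t$. On any bounded set these extend smoothly through $t=0$, where they define $M_0$. So the associated objects $\Phi_t,\Theta_t,\lambda_t$ are smooth in $t$, and
\begin{equation}\label{eqscale}
\begin{aligned}
(\Theta_t)_{lj}&=t^{e_j-d_l}\,\Theta_{lj}\circ\Lambda_t,\\
\lambda_t(z,s,c)&=t^{2(e_1+\dots+e_n)}\lambda\bigl(\Lambda_t(z,s),t^{-d_1}c_1,\dots,t^{-d_m}c_m\bigr).
\end{aligned}
\end{equation}
Since $\lambda$ is not flat, there are an integer $a\ge0$ and a nonzero polynomial $\lambda_*$ with
$$\lambda_t=t^a\lambda_*+O(t^{a+1}).$$
Fix $\beta,h,c_0,\zeta_0$ as in Lemma \ref{lemmodel}, with $\beta=1$ for hypersurfaces, and put $x_0=x_{h,c_0}$.

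\emph{Verification of \eqref{eqhyp}.}
The equation $w=\phi+is$ can be solved formally for $s$ as a power series in $(z,w,\bar z)$, and the series for $s_l$ has only terms of weight at least $d_l$. Expand $\Theta_{lj}$ in these variables. By \eqref{eqscale}, only terms of weight at least $d_l-e_j$ occur. Let $Q_{lj}(z,w,\bar z)$ be the sum of those of weight at most $d_l-e_j+a$, and let $Q_t$ be obtained from $Q$ by the rescaling in \eqref{eqscale}. Then $Q_t$ is polynomial in $(t,z,w,\bar z)$, and $\Theta_t=Q_t+O(t^{a+1})$ on $M_t$. Set
\begin{equation}\label{eqk0}
k_0=\beta\deg_{\bar z}Q.
\end{equation}
For $k\ge k_0$ define
$$\Psi_t(\zeta,x)=(z,w,\zeta^\beta\bar z,\omega),\qquad F_t(\zeta,z,w,\chi,\omega)=\bigl(z,w,\zeta^k\omega\,Q_t(z,w,\zeta^{-\beta}\chi),\zeta^k\omega\bigr),$$
where, in $\Psi_t$, the functions $w=\phi+is$ and $\omega=c\,r_w$ are those of $M_t$. Then $F_t$ is polynomial, $\Psi_t'$ is invertible, and $\Phi_t=F_t\circ\Psi_t+O(t^{a+1})$.

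By \eqref{eqjac}, $(\det F_t')\circ\Psi_t$ equals $t^a\lambda_*$ times a nowhere vanishing function, up to $O(t^{a+1})$. For each $\zeta\in b\Delta$ the map $\Psi_0(\zeta,\cdot)$ is a maximally totally real immersion. So a nonzero polynomial in $(\zeta,X)$ cannot vanish identically after composition with $\Psi_0$. Applying this to the lowest coefficient in $t$ of $\det F_t'$, we get $\det F_t'=t^a\delta_t$, where $\delta_0\circ\Psi_0$ is a nowhere vanishing multiple of $\lambda_*$. By a), $\lambda_*(x_0)$ is a nonzero trigonometric polynomial. Thus $\nu(\delta_0(\Psi_0(x_0)))<\infty$.

\emph{The linear problem.}
The map $\Psi_0(x_0)=(h,g,\zeta^\beta\bar h,c_0\Omega)$ is holomorphic. The operator $(T_{B_0},{\rm ev})$ is triangular in $\xi=(\dot z,\dot s,\dot c)$. Prescribing $\PP\dot z$ and $\PP(\zeta^\beta\overline{\dot z})$ amounts to prescribing the Fourier coefficients of $\dot z$ outside $[0,\beta]$, so $\dot z(1)$ can be prescribed as well. The other equations then determine $\dot s_1,\dots,\dot s_m,\dot c_m,\dots,\dot c_1$ in turn, with arbitrary values at $1$. Hence $(T_{B_0},{\rm ev})$ is onto. Its kernel is parametrized by $\dot z\in\mathcal H_\beta$, and on this kernel the first $N$ components of $B_0\xi$ are the variations of $f_h$.

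Complete ${\rm ev}$ to a functional $\ell=({\rm ev},\ell_1)$ such that $(T_{B_0},\ell)$ is bijective. Apply Proposition \ref{propift} with $\kappa=(0,\kappa_1)$. For small $t>0$ we obtain lifts $\ff_{t,\kappa_1}\in\mathcal S^k(M_t)$. They are regular by Proposition \ref{propift} iii), Lemma \ref{lemP} ii), and the stability of the surjectivity of $(T_{B_0},{\rm ev})$.

By Proposition \ref{propift} ii) and condition b), the map $(\kappa_1,\alpha)\mapsto f_{t,\kappa_1}(\alpha)$ is a submersion at $(0,\zeta_0)$ for $t=0$, hence for small $t$. Fix such a $t>0$. Reparametrize $\ff_{t,\kappa_1}$ by the automorphism of $\Delta$ which fixes $1$ and sends $0$ to $\alpha$, and then apply $\Lambda_t$. By Proposition \ref{propinv}, this gives the required family, with parameters $(\kappa_1,\alpha)$. Its discs lie in $U$ if $t$ is small.

\emph{The value of $k_0$ for hypersurfaces.}
Here $\beta=1$. In case i) of Theorem \ref{theo2} we have $a=0$ and $Q=-2P_z$, so \eqref{eqk0} is the degree of $P$ in $\bar z$.

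In case ii) all $e_j$ equal $1$. The fields $L_j,\bar L_j$ lower weights by at most one, so $\lambda(z,s,1)$ has a nonzero term of weight at most $\mu$. By \eqref{eqscale}, $a\le\mu-n(d-2)$. Therefore
$$\deg_{\bar z}Q\le d-1+a\le\mu+1-(n-1)(d-2)\le\mu+1.$$
This completes the proof. \qed

\section{Properties of $k$-stationary discs}

For $\ff\in\mathcal S^k(M)$, with $A=\Phi'(x)$, we set
$$\mathcal K(\ff)=\{\xi=(\dot z,\dot s,\dot c)\in\ker T_A:\ \dot z(1)=0,\ \dot s(1)=0\}.$$
This space contains the derivatives at $\ff$ of all smooth families in $\mathcal S^k(M)$. Let $\sigma_\ff(\xi)\in\C^N$ be the mean value of the first $N$ components of $A\xi$. On $\mathcal K(\ff)$ it is the variation of the center.

\begin{theorem}\label{theoloc}
Let $\ff_0\in\mathcal S^k(M)$ be regular.
\begin{enumerate}[i)]
\item All $\ff\in\mathcal S^k(M)$ near $\ff_0$ are regular. If $\sigma_{\ff}(\mathcal K(\ff))=\C^N$ for $\ff=\ff_0$, the same holds for $\ff$ near $\ff_0$.
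\item The space $\mathcal K(\ff_0)$ has dimension $2kN+m-\nu(\ff_0)$. It is the tangent space at $\ff_0$ of a manifold contained in $\mathcal S^k(M)$.
\item The set $\mathcal S^k(M)$ is a manifold near $\ff_0$ if and only if $\nu$ is constant on it near $\ff_0$. Its tangent space is then $\mathcal K(\ff_0)$.
\item If $\xi\in\mathcal K(\ff_0)$ and the $2k$-jet of $A\xi$ at $1$ vanishes, then $\xi=0$.
\end{enumerate}
\end{theorem}

Write $\ff_0=\Phi(x_0)$ and $\nu=\nu(\ff_0)$, and factor $A=\Phi'(x_0)=EB$ as in Lemma \ref{lemfact}. By Lemma \ref{lemP}, $\ker T_A=\ker T_B$ and $(T_B,{\rm ev})$ is onto. Since $\lambda$ is real, \eqref{eqjac} shows that $\det B/\overline{\det B}$ is a constant multiple of $\zeta^{2kN-\nu}$. So \eqref{eqind} gives
\begin{equation}\label{eqdim}
\dim\ker T_A=2N+2kN-\nu.
\end{equation}
Fix a functional $\ell=({\rm ev},\ell_1)$ such that $(T_B,\ell)$ is bijective. We first prove a uniqueness statement.

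\begin{lemma}\label{lemuniq}
Let $x_j$ and $\hat x_j$ be $k$-stationary lifts converging to $x_0$, with $\nu(\lambda(x_j))=\nu$ and $\ell(\hat x_j-x_j)=0$. Then $\hat x_j=x_j$ for large $j$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $u_j=\hat x_j-x_j\ne0$ for all $j$, and that $A_j=\Phi'(x_j)=E_jB_j$ as in Lemma \ref{lemfact}. By Rouch\'e's theorem, $\det E_j$ has exactly $\nu$ zeros in $\{|\zeta|\le2\}$ for large $j$. They all lie on $b\Delta$, because $\nu(\det A_j)=\nu$. Let $p_j$ be the monic polynomial with these zeros. By the maximum principle, the holomorphic matrices $S_j=p_jE_j^{-1}$ are uniformly bounded on $\{|\zeta|\le2\}$.

The remainder $R_j=\Phi(\hat x_j)-\Phi(x_j)-A_ju_j$ is a quadratic form in $u_j$ whose coefficients are bounded in $C^\infty$. The standard interpolation estimate for products gives
$$\|R_j\|_{C^{\nu+2}}\le C\|u_j\|_{C^0}\|u_j\|_{C^{\nu+2}}.$$
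We have $\PP(p_jB_ju_j)=\PP(S_jA_ju_j)=-\PP(S_jR_j)$, and $\PP$ is bounded from $C^{\nu+2}$ to $C^{\nu+1}$. Moreover, the operators $(T_{B_j},\ell)$ have uniformly bounded inverses in $W^{1,2}$. By Lemma \ref{lemP} i),
$$\|u_j\|_{C^0}\le C\|T_{B_j}u_j\|_{C^1}\le C'\|R_j\|_{C^{\nu+2}}\le C''\|u_j\|_{C^0}\|u_j\|_{C^{\nu+2}}.$$
This is impossible, since $u_j\to0$ in $C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoloc}]
i) Let $\ff_j\to\ff_0$, with matrices $A_j$. Along a subsequence, $A_j=E_jB_j$ as in Lemma \ref{lemfact}. For large $j$ we have $\nu(\ff_j)\le\nu$, and $(T_{B_j},{\rm ev})$ is onto. Hence $(T_{A_j},{\rm ev})$ is onto by Lemma \ref{lemP} ii). So no sequence of nonregular lifts converges to $\ff_0$. For the second assertion, replace ${\rm ev}$ by the convergent sequence of functionals $\xi\mapsto(\dot z(1),\dot s(1),\sigma_{\ff_j}(\xi))$.

ii) By regularity, the $2n+m$ conditions defining $\mathcal K(\ff_0)$ in $\ker T_A$ are independent. So the dimension follows from \eqref{eqdim}. Next apply Proposition \ref{propift} to
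$$t^{-1}\bigl(\Phi(x_0+t\xi)-\Phi(x_0)\bigr)=EB\xi+tG_t(\xi),$$
with $a=0$, $F_t(X)=EX$, $\Psi_t(\xi)=B\xi$ and the initial solution $\xi=0$. We obtain lifts $x_0+t\xi_{t,\kappa}$ with $\ell(\xi_{t,\kappa})=\kappa$. Lemma \ref{lemuniq}, with $x_j=x_0$, shows that $\xi_{t,0}=0$ for small $t$. Fix such a $t>0$ and put $x(\kappa)=x_0+t\xi_{t,\kappa/t}$. This is a smooth family of lifts with
$$x(0)=x_0,\qquad\ell(x(\kappa)-x_0)=\kappa.$$
Setting the first $2n+m$ components of $\kappa$ equal to zero gives the required manifold.

iii) Suppose that $\nu$ is constant near $\ff_0$, and let $\hat x_j\to x_0$ in $\mathcal S^k(M)$. Put $x_j=x(\ell(\hat x_j-x_0))$, which also lies in $\mathcal S^k(M)$. By Lemma \ref{lemuniq}, $\hat x_j=x_j$ for large $j$. So the manifold of ii) is a neighborhood of $\ff_0$ in $\mathcal S^k(M)$.

Conversely, suppose that $\mathcal S^k(M)$ is a manifold of dimension $D$ near $\ff_0$. At a nearby point $\ff$ its tangent space lies in $\mathcal K(\ff)$. By i) and ii), it also contains a manifold of dimension $\dim\mathcal K(\ff)$ through $\ff$. Hence $D=2kN+m-\nu(\ff)$, and $\nu$ is constant.

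iv) Let $\varpi$ be the holomorphic symplectic form of $T^*\C^N$. It takes purely imaginary values on the conormal bundle, because $\real(c\,\partial r)$ vanishes on $TM$. For $\eta\in\ker T_A$, the holomorphic function $\varpi(A\xi,A\eta)$ therefore lies in $i\zeta^k\R$ on $b\Delta$. So it is a polynomial of degree at most $2k$. Its $2k$-jet at $1$ vanishes, so it is zero.

By regularity the values $\eta(1)$ fill $\R^{2N}$. Thus the vectors $A(\zeta)\eta(\zeta)$ span $\C^{2N}$ for $\zeta\in b\Delta\setminus\{1\}$ near $1$. It follows that the holomorphic map $A\xi$ vanishes on an arc, hence everywhere, and $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo1} and \ref{theo2}]
The set $\mathcal M^k(M)$ is invariant by Proposition \ref{propinv}. By Theorem \ref{theoloc}, it is open in $\mathcal S^k(M)$ and has properties i) and iii) of Theorem \ref{theo1}. It is dense in the set of regular lifts. Indeed, in any nonempty open set of regular lifts, the points where $\nu$ is minimal form a nonempty open set, by semicontinuity.

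Let $k\ge k_0$. Theorem \ref{theodiscs} gives a regular lift $\ff$ with $f(\overline\Delta)\subset U$ and $\sigma_\ff(\mathcal K(\ff))=\C^N$. By density and Theorem \ref{theoloc} i), we may take $\ff\in\mathcal M^k(M)$. The center map of $\mathcal M^k(M)$ is then a submersion at $\ff$, which proves property ii). The sharpness of $\mu+1$ is shown in Example \ref{exsharp}.
\end{proof}

\section{Sharpness}

We shall use that a real function $u$ on $b\Delta$ for which $\zeta^ku$ is holomorphic is a trigonometric polynomial of degree at most $k$. In particular $u\equiv0$ or $\nu(u)\le2k$. We write $f=(h,g)$.

\begin{example}[The order of the pole]\label{exsharp}
For $\mu\ge0$, let $M$ be given by
$$\real w=(\real z_1)^{\mu+2}+|z_2|^2+\dots+|z_n|^2.$$
Its Levi determinant is a constant multiple of $(\real z_1)^\mu$. If $\ff\in\mathcal S^k(M)$, then $\zeta^kc\,(\real h_1)^{\mu+1}$ is holomorphic. Suppose that $h_1\not\equiv0$. Then $(\mu+1)\nu(\real h_1)\le2k$. The number $\nu(\real h_1)$ is even, since $\real h_1$ is real and periodic, and it is positive, since $h_1(1)=0$. Hence $k\ge\mu+1$.

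For $k\le\mu$ all the discs therefore lie in $\{z_1=0\}$, and property ii) of Theorem \ref{theo1} fails. When $n=1$ they are all constant. Thus $d-1$ is the smallest order that works for all hypersurfaces of type $d$ in $\C^2$.
\end{example}

\begin{example}[The finite type hypothesis]
The hypersurface $\real w=|z|^2\imag w$ has infinite type at $0$, and its Levi determinant is not flat. An attached disc satisfies $g=(|h|^2+i)\imag g$ on $b\Delta$. Since $|h|^2+i$ has winding number zero, it has a positive multiple $u$ which extends holomorphically without zeros. Then $g/u$ is real and holomorphic, hence constant. So all discs with $f(1)=0$ lie in $\{w=0\}$.
\end{example}

\begin{example}[The hypothesis on the Levi determinant]
Let $M\subset\C^3$ be given near $0$ by
$$\real w=(1+\real z_2)(e^u-1-u),\qquad u=\frac{\real z_1}{1+\real z_2}.$$
It is real-analytic and of type $2$, and its Levi determinant vanishes identically. Here $2\partial r=(e^u-1,\,e^u-1-ue^u,\,-1)$. Along a $k$-stationary lift, $c$, $ce^u$ and $cue^u$ are trigonometric polynomials. So $u$ and $e^u$ are both rational in $\zeta$, which forces $u$ to be constant. For every $k$, all discs of $\mathcal S^k(M)$ thus lie in $\{z_1=0\}$.
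\end{example}

\begin{example}[Singular points of $\mathcal S^k(M)$]
Let $M=\{\real w=|z|^4\}$ and $k=4$. For $\alpha\ge1$, take $h=(1-\zeta)(\alpha+\zeta)$ and $c=1$. In the notation of the proof of Theorem \ref{theodiscs}, with $\beta=2$, we have $\Phi=F_0\circ\Psi_0$. So these data define lifts in $\mathcal S^4(M)$. They are regular by Lemma \ref{lemP} ii) and the surjectivity of $(T_{B_0},{\rm ev})$. Along them $\lambda=4|h|^2$, so $\nu=2$ for $\alpha>1$ and $\nu=4$ for $\alpha=1$. By Theorem \ref{theoloc} iii), $\mathcal S^4(M)$ is not a manifold near the lift with $\alpha=1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{am1} M. T. Al Masri, F. Bertrand, J. Mchaimech, L. Oueidat, H. Zoghaib, \emph{Construction of stationary discs for perturbations of decoupled submanifolds in $\C^4$}, arXiv:2507.00666.

\bibitem{am2} M. T. Al Masri, F. Bertrand, F. Meylan, L. Oueidat, H. Zoghaib, \emph{Generalized stationary discs attached to degenerate submanifolds in $\C^N$}, arXiv:2602.19717.

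\bibitem{ber} M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, \emph{Real submanifolds in complex space and their mappings}, Princeton University Press, 1999.

\bibitem{brt} M. S. Baouendi, L. P. Rothschild, J.-M. Tr\'epreau, \emph{On the geometry of analytic discs attached to real manifolds}, J. Differential Geom. 39 (1994), 379--405.

\bibitem{bb} F. Bertrand, L. Blanc-Centi, \emph{Stationary holomorphic discs and finite jet determination problems}, Math. Ann. 358 (2014); arXiv:1210.4178.

\bibitem{bd1} F. Bertrand, G. Della Sala, \emph{Stationary discs for smooth hypersurfaces of finite type and finite jet determination}, J. Geom. Anal. 25 (2015); arXiv:1307.8364.

\bibitem{bd2} F. Bertrand, G. Della Sala, \emph{Riemann-Hilbert problems with constraints}, Proc. Amer. Math. Soc. 147 (2019); arXiv:1407.3709.

\bibitem{bdl} F. Bertrand, G. Della Sala, B. Lamel, \emph{Jet determination of smooth CR automorphisms and generalized stationary discs}, Math. Z. 294 (2020); arXiv:1705.01527.

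\bibitem{bg} T. Bloom, I. Graham, \emph{On ``type'' conditions for generic real submanifolds of $\C^n$}, Invent. Math. 40 (1977), 217--243.

\bibitem{fo} F. Forstneri\v c, \emph{Analytic disks with boundaries in a maximal real submanifold of $\C^2$}, Ann. Inst. Fourier 37 (1987), 1--44.

\bibitem{gl} J. Globevnik, \emph{Perturbation by analytic discs along maximal real submanifolds of $\C^N$}, Math. Z. 217 (1994), 287--316.

\bibitem{ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{hhl} C.-Y. Hsiao, X. Huang, X. Li, \emph{Localization of Bergman kernels and the Cheng-Yau conjecture on real analytic pseudoconvex domains}, arXiv:2604.05542.

\bibitem{le} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.

\bibitem{mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

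\bibitem{ni} A. C. Nicoara, \emph{Effective vanishing order of the Levi determinant}, Math. Ann. 354 (2012); arXiv:1102.0356.

\bibitem{to} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem{tu1} A. Tumanov, \emph{Extension of CR-functions into a wedge from a manifold of finite type}, Mat. Sb. 136 (1988), 128--139.

\bibitem{tu2} A. Tumanov, \emph{Extremal discs and the regularity of CR mappings in higher codimension}, Amer. J. Math. 123 (2001), 445--473.

\bibitem{ve} N. P. Vekua, \emph{Systems of singular integral equations}, Noordhoff, Groningen, 1967.

\bibitem{we} S. Webster, \emph{On the reflection principle in several complex variables}, Proc. Amer. Math. Soc. 71 (1978), 26--28.

\end{thebibliography}

\end{document}
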